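# Tight bounds in the dimension for separability of Büchi VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann, Keskin, Meyer and Zetzsche proved that ω-regular separability of Büchi VASS is EXPSPACE-complete. We determine how its complexity depends on the dimension $d$. For inputs of unary size $N$, the problem is solvable in nondeterministic space $d^{O(d)}\log N$ and in time $N^{d^{O(d)}}$. The dependence $d^{\Theta(d)}$ is optimal, unconditionally for space and under the Exponential Time Hypothesis for time. The lower bound exceeds the $2^{\Omega(d)}$ of Lipton's construction, and it also holds for termination and boundedness. In particular, Rackoff's 1978 bound $N^{2^{O(d\log d)}}$ on self-covering runs is optimal, although his bound on covering runs is known not to be.

## 1. Introduction

A *Büchi VASS* of dimension $d$ is a tuple $V=(Q,q_0,T,F)$ with finitely many states and transitions, where $T\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\mathbb Z^d\times Q$. Runs start in $(q_0,0)$, add the vector of each transition to the counters, and must keep the counters non-negative. A run is *accepting* if it visits $F$ infinitely often. The language $L(V)$ consists of the infinite words that label accepting runs.

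The *separability problem* asks, given $V_1$ and $V_2$, whether some ω-regular language contains $L(V_1)$ and is disjoint from $L(V_2)$.

Let $\|V\|$ be $|Q|+|T|$ plus the largest absolute value of an update. Throughout, $N$ is the sum of the sizes $\|V\|$ of the input VASS, and $d\ge2$ bounds their dimensions. If the input has length $\ell$ in binary encoding, then $\log N=O(\ell)$.

A VASS *terminates* if it has no infinite run. It is *bounded* if it has finitely many reachable configurations. A *self-covering run* has the form $(q_0,0)\to^* c\to^+c'$ with $c'\ge c$. Comparable configurations always have the same state.

### Best previous results

Baumann, Meyer and Zetzsche proved separability decidable [2]. The main theorem of Baumann, Keskin, Meyer and Zetzsche [1] says that it is EXPSPACE-complete, and PSPACE-complete in each fixed positive dimension with binary updates. Their search for a witness uses space $\ell^{O(d^2)}$. The proof relies on bounds for non-linear systems of inequalities and on Demri's algorithm for simultaneous unboundedness [7].

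The known lower bounds in terms of $d$ are inherited from coverability. They are $2^{\Omega(d)}\log N$ for space (Lipton [11], Rosier and Yen [14]) and $N^{2^{\Omega(d)}}$ for time under the Exponential Time Hypothesis, ETH (Künnemann, Mazowiecki, Schütze, Sinclair-Banks and Węgrzycki [10]). Coverability cannot give more, because [10] solves it in nondeterministic space $2^{O(d)}\log N$.

For boundedness, Rackoff [13] bounded the length of shortest witnessing self-covering runs by $N^{2^{O(d\log d)}}$; see also [14]. Czerwiński et al. [4] recently extended this bound to the geometric dimension, keeping the logarithmic factor. To my knowledge, the best lower bound has remained Lipton's $N^{2^{\Omega(d)}}$.

### New results

**Theorem 1.**

* **(a)** Separability is decidable in nondeterministic space $d^{O(d)}\log N$, and hence in deterministic time $N^{d^{O(d)}}$. In each fixed dimension it is NL-complete with unary updates, and in nondeterministic linear space with binary updates.
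* **(b)** No nondeterministic algorithm decides it in space $d^{d/60}\cdot N^{O(1)}$.
* **(c)** Under ETH, for every sufficiently large fixed $d$, no deterministic algorithm decides it in dimension $d$ in time $O(N^{d^{d/60}})$.

Parts (b) and (c) hold even if $V_2$ is a fixed one-dimensional VASS and the two languages are promised to be disjoint.

**Theorem 2.** The lower bounds (b) and (c) also hold for boundedness, for termination, and for the existence of an accepting run. Moreover, for every sufficiently large $d$ there are unbounded $d$-dimensional VASS of arbitrarily large size $N$ in which every self-covering run has length at least $N^{d^{d/60}}$.

The constant $60$ is not optimised.

It follows unconditionally that boundedness needs more space than coverability, as a function of the dimension. Likewise, separability over infinite words needs more space than separability of finite-word coverability languages, which coincides with disjointness [5].

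The lower bounds (Sections 2 and 3) are the main contribution. The upper bound (Sections 4 and 5) follows the Rackoff-style approach of [1, 7]. Solving the recurrence in [1] more carefully would already give loops of the same order of length as ours. The new ingredient there is a linear criterion for inseparability, Theorem 7, which makes non-linear systems unnecessary.

## 2. Counting to $n^{k^m}$ with $O(m+k)$ counters

Lipton's construction squares the number of iterations of a loop at the cost of a constant number of counters. We raise it to the $k$-th power instead. This takes $k+1$ auxiliary counters, but all levels of the recursion share them: each level uses them in a different basis of $\mathbb Z^{k+1}$.

Our loops can miscount. However, every miscount lowers one fixed non-negative linear form, so an infinite run miscounts only finitely often. Checking many tests with one weighted sum is related in spirit to the controlling counter of Czerwiński and Orlikowski [6].

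Fix $n,k\ge2$ and $m\ge1$. Put $b_j=n^{k^j}$, so that $b_{j+1}=b_j^k$, and put $B=b_m$.

### 2.1 Vectors and weights

Define $v_{j,i}\in\mathbb Z^{k+1}$ for $0\le j\le m$ and $0\le i\le k$. The vectors $v_{0,0},\dots,v_{0,k}$ are the unit vectors. With the convention $v_{j,k+1}=0$, let
$$v_{j+1,i}=v_{j,k-i}-b_j\,v_{j,k-i+1}.\tag{1}$$
Telescoping gives
$$\sum_{i=0}^k b_j^{\,k-i}\,v_{j+1,i}=v_{j,0}.\tag{2}$$

Define positive integers $w_{j,i}$ by running (1) backwards. With the convention $w_{j,k+1}=0$, let
$$w_{m,i}=2^{k-i},\qquad w_{j,k-i}=w_{j+1,i}+b_j\,w_{j,k-i+1}\qquad(0\le i\le k,\ j<m).$$
Let $\lambda=(w_{0,0},\dots,w_{0,k})$. By (1) and induction on $j$, we have $\lambda\cdot v_{j,i}=w_{j,i}$.

Put $\eta_j=w_{j,0}-w_{j,1}$. The definition gives $w_{j,i}\ge2w_{j,i+1}$, and so $\eta_j\ge w_{j,0}/2>0$. Also, (2) gives $w_{j,0}\ge b_j^kw_{j+1,0}\ge4w_{j+1,0}$. Hence
$$\eta_j\ge w_{j,i}\quad(i\ge1),\qquad\qquad \eta_j\ge2w_{j+1,0}\quad(j<m).\tag{3}$$

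### 2.2 The procedures

We write VASS as programs. An update blocks if it would make a counter negative. The command `loop` repeats its body a nondeterministic number of times. The *transfer* $x\to z$ decrements $x$ and increments $z$.

The counters are the following:

* the shared counters $y=(y_0,\dots,y_k)$;
* three counters $x_j,x'_j,z_j$ of *level* $j$, for each $1\le j\le m$;
* the counters of a simulated machine and their complements, which form level $m+1$.

For $0\le j\le m$ we define two kinds of procedure. The procedure $\mathrm{Emit}^\pm_j(i)$ is meant to add $\pm v_{j,i}$ to $y$. The procedure $\mathrm{Rep}_j[P]$ is meant to run $P$ exactly $b_j$ times. Its body $P$ is either some $\mathrm{Emit}_j^\pm(i)$ or a transfer between two counters of level $j+1$.

$\mathrm{Emit}^\pm_0(i)$ adds $\pm1$ to $y_i$. Every body for $j=0$ is thus a single update. We let $\mathrm{Rep}_0[P]$ be that update multiplied by $n$, and regard it as $n$ runs of $P$.

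For $j<m$, let $\mathrm{Emit}^\pm_{j+1}(0)$ call $\mathrm{Emit}^\pm_j(k)$. For $i\ge1$, let
$$\mathrm{Emit}^\pm_{j+1}(i):\qquad \mathrm{Emit}^\pm_j(k-i);\ \ \mathrm{Rep}_j\big[\mathrm{Emit}^\mp_j(k-i+1)\big].$$
Finally, $\mathrm{Rep}_{j+1}[P]$ is the following program, where $x,x',z$ are the counters of level $j+1$.

```
1   loop { z → x }
2   Emit_j^-(0)
    for i = 0, ..., k:          (unrolled; this is "phase i")
3       loop { Rep_j[x → z];  z → x';  Emit_{j+1}^+(i);  if i = 0 then P }
4       loop { x' → x }
```

By induction, $\mathrm{Emit}_j$ touches only $y$ and the levels below $j$. Apart from its body, $\mathrm{Rep}_j$ touches only $y$ and the levels up to $j$. The sum of the counters of each level never changes.

Put $C_j=b_{j-1}^{k+1}$. Call a valuation *legal* if $x_j+x_j'+z_j\le C_j$ for all $1\le j\le m$. Every step of every procedure preserves legality.

No call can run forever. Indeed, inner calls are finite by induction, each iteration in line 1 or 4 increases $x$, and each iteration in line 3 increases $x'$. Both counters are bounded by the sum of their level.

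### 2.3 Intended executions

Call a valuation *$j$-ready* if $x'_l=0$ and $x_l+z_l=C_l$ for all $1\le l\le j$. For $j\le0$ this condition is empty.

**Lemma 3.** Ignore the non-negativity constraint on $y$. Then the following *intended* executions exist.

1. From a $(j-1)$-ready valuation, $\mathrm{Emit}^\pm_j(i)$ can add exactly $\pm v_{j,i}$ to $y$ and end in a $(j-1)$-ready valuation.
2. From a $j$-ready valuation, $\mathrm{Rep}_j[P]$ can run $P$ exactly $b_j$ times, as intended, and end in a $j$-ready valuation. The updates to $y$ outside these runs of $P$ sum to zero. If $P$ is a transfer, we assume that its source initially holds at least $b_j$.

In both cases, the absolute values of all updates to $y$ sum to at most $b_j^6$.

*Proof.* The case $j=0$ is immediate. Assume the lemma for $j$, and write $b=b_j$. Part 1 for $j+1$ follows from (1), and the updates sum to at most $2b^6$ in absolute value.

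For part 2, exhaust line 1, so that $x=b^{k+1}$. Phase $i$ starts with $x=b^{k+1-i}$ and $x'=0$. Iterate line 3 exactly $b^{k-i}$ times, using intended inner executions, which keep the valuation $j$-ready. This empties $x$ and puts $b^{k-i}$ into $x'$. Then exhaust line 4.

The body $P$ is run $b^k=b_{j+1}$ times, and the final valuation is $(j+1)$-ready. By (2), the updates to $y$ outside $P$ cancel.

Line 3 is iterated at most $2b_{j+1}$ times in total. Since $b_{j+1}\ge b^2\ge4$, the absolute values of the updates to $y$ sum to at most
$$b^6+2b_{j+1}(b^6+2b^6+2b^6)\le 11\,b_{j+1}^4\le b_{j+1}^6.\qquad\blacksquare$$

### 2.4 Arbitrary executions

The *gain* of an execution is the change in $\lambda\cdot y$. The *overhead* of an execution of $\mathrm{Rep}_j[P]$ is its gain minus the gains of its runs of the body $P$.

**Lemma 4.** Consider any completed execution that starts in a legal valuation.

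1. An execution of $\mathrm{Emit}^\pm_j(i)$ has gain at most $\pm w_{j,i}$.
2. An execution of $\mathrm{Rep}_j[P]$ that runs its body $t$ times has overhead at most $-\eta_j|t-b_j|$.

*Proof.* The case $j=0$ is immediate. Assume both parts for $j$, and write $b=b_j$.

*Part 1 for $j+1$.* For $i=0$, use $w_{j+1,0}=w_{j,k}$. For $i\ge1$, suppose the call of $\mathrm{Rep}_j$ runs its body $t$ times. The gain is at most
$$\pm w_{j,k-i}\mp t\,w_{j,k-i+1}-\eta_j|t-b|\ \le\ \pm w_{j+1,i}+(w_{j,k-i+1}-\eta_j)\,|t-b|.$$
Since $k-i+1\ge1$, the last term is non-positive by (3).

*Part 2 for $j+1$.* Let $t_i$ be the number of iterations of line 3 in phase $i$, so that $t=t_0$. Let $r_i$ be the number of transfers $x\to z$ in phase $i$. Let $\xi$ be the total miscount of the calls $\mathrm{Rep}_j[x\to z]$ in line 3: a call that makes $t'$ transfers contributes $|t'-b|$. Then
$$b\sum_{l\le i}t_l-\xi\ \le\ \sum_{l\le i}r_l .$$

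After line 1, legality gives $x+x'\le b^{k+1}$. Phase $l$ changes $x+x'$ by $t_l-r_l$. Line 3 never increments $x$, so $r_i$ is at most the value of $x+x'$ at the start of phase $i$. Hence $\sum_{l\le i}r_l\le b^{k+1}+\sum_{l<i}t_l$, and therefore
$$b\sum_{l\le i}t_l\ \le\ b^{k+1}+\sum_{l<i}t_l+\xi .\tag{4}$$

For the intended values $t_l=b^{k-l}$ and $\xi=0$, (4) is an equality. Put $s_i=\sum_{l\le i}(t_l-b^{k-l})$ and $s_{-1}=0$. Subtracting that equality from (4) gives $b\,s_i\le s_{i-1}+\xi$. Since $b\ge2$, induction on $i$ yields
$$s_i\le\xi\qquad(0\le i\le k).\tag{5}$$

By the induction hypothesis and part 1, the overhead is at most
$$\begin{aligned}
-w_{j,0}+\sum_{i=0}^k t_i\,w_{j+1,i}-\eta_j\xi
&=\sum_{i=0}^k s_i\,(w_{j+1,i}-w_{j+1,i+1})-\eta_j\xi\\
&\le \eta_{j+1}s_0+w_{j+1,1}\,\xi-2w_{j+1,0}\,\xi\\
&\le \eta_{j+1}(s_0-2\xi).
\end{aligned}$$
The equality uses (2) and summation by parts. The first inequality uses (3), and (5) for $i\ge1$.

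Finally, $s_0\le\xi$ and $\xi\ge0$ imply $s_0-2\xi\le-|s_0|$. Since $s_0=t-b_{j+1}$, this proves part 2. ∎

## 3. The lower bounds

A *counter machine* here is nondeterministic and has three counters, initially zero, with increments, decrements and zero tests.

**Proposition 5.** Given a counter machine $\mathcal M$ and $n,k,m$, one can construct a Büchi VASS $V$ of dimension $11m+k+O(1)$ and size at most $n+(|\mathcal M|+m+k)^{O(1)}$ for which the following are equivalent:

1. $\mathcal M$ has an accepting computation of at most $B=n^{k^m}$ steps.
2. $V$ has an accepting run.
3. $V$ is unbounded.
4. $V$ has an infinite run.

Every self-covering run of $V$ has length at least $B$. With binary updates, the construction takes time polynomial in $|\mathcal M|+m+k+\log n$.

*Proof.* Give each counter $c$ of $\mathcal M$ a complement $\bar c$. Add clock counters $\tau,\tau'$ and a round counter $u$. The program consists of an initialisation followed by an endless sequence of rounds.

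**Initialisation.** Let $\mathrm{Mul}_r(p,p')$ be the program

```
loop { p → p' };  loop { p' -= 1;  p += r }
```

It cannot run forever, and it multiplies $p+p'$ by at most $r$. If both loops are exhausted, it multiplies $p+p'$ by exactly $r$ and ends with $p'=0$.

With four fresh counters $e,e',p,p'$, consider the program

```
e += a;  Mul_k(e,e') written out j times;
p += 1;  loop { e -= 1;  Mul_n(p,p') };
loop { p -= 1;  increment every target counter }
```

It cannot run forever. It adds at most $n^{ak^j}$ to each target, and it can add exactly this amount. We use $m+2$ such programs to put

* at most $C_j=n^{(k+1)k^{j-1}}$ into $z_j$, for each $1\le j\le m$;
* at most $B$ into $\tau$ and into each $\bar c$;
* at most $B^6$ into each $y_i$.

From then on the valuation is legal, $c+\bar c\le B$, and $\tau+\tau'\le B$.

**Rounds.** Let $\mathrm{Zero}(c)$ be $\mathrm{Rep}_m[\bar c\to c];\ \mathrm{Rep}_m[c\to\bar c]$. A round does the following.

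* For each counter $c$ of $\mathcal M$, it runs $\texttt{loop}\,\{c\to\bar c\}$ and then $\mathrm{Zero}(c)$.
* It runs $\texttt{loop}\,\{\tau'\to\tau\}$.
* It simulates $\mathcal M$ from its initial state. An increment is $\bar c\to c$, a decrement is $c\to\bar c$, and a zero test is $\mathrm{Zero}(c)$. Each simulated instruction is preceded by $\tau\to\tau'$.
* When $\mathcal M$ accepts, it increments $u$ and passes through the only final state of $V$. The next round then starts.

**Removing procedure calls.** There are $O(mk)$ procedures, each of length $O(k)$. Give $\mathrm{Emit}_j$ rank $2j$ and $\mathrm{Rep}_j$ rank $2j+1$. Calls strictly decrease the rank, so at most one procedure of each rank is active at any time.

Number the call sites $1,\dots,S$, and add two counters for each rank. A call from site $s$ adds $(s,S-s)$ to the pair for the callee's rank. A return to site $s$ subtracts $(s,S-s)$. The pair is zero before the call, so exactly the correct return is enabled.

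This gives a VASS of the stated size. Its dimension is $(k+1)+3m+4(m+2)+2(2m+2)+O(1)$.

**1 ⇒ 2.** Initialise everything to its maximum, which gives an $m$-ready valuation. In each round, exhaust the resetting loops and follow the accepting computation, using intended executions. By Lemma 3, each call of $\mathrm{Rep}_m$ restores $y$ and lowers no $y_i$ by more than $B^6$ on the way. So the run never blocks.

**2 ⇒ 3 ⇒ 4.** An accepting run makes $u$ unbounded. An unbounded VASS has an infinite run by König's lemma.

**4 ⇒ 1.** The initialisation, the calls and the resetting loops are finite, and a round simulates at most $B$ instructions. So an infinite run completes infinitely many rounds.

After initialisation, $y$ changes only inside calls of $\mathrm{Rep}_m$. Their bodies are transfers, so their gain equals their overhead. By Lemma 4, no such call increases $\lambda\cdot y$, and a call that does not make exactly $B$ transfers lowers it by at least $\eta_m>0$. Since $\lambda\cdot y\ge0$, all but finitely many calls make exactly $B$ transfers.

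If both calls in $\mathrm{Zero}(c)$ make exactly $B$ transfers, then $\bar c\ge B$ beforehand. Hence $c=0$, and both counters are restored afterwards. Every sufficiently late round therefore starts $\mathcal M$ with zero counters and simulates an accepting computation faithfully.

**Self-covering runs.** Let $\theta$ be the part of such a run from $c$ to $c'$. Repeating $\theta$ forever gives an infinite run. This run completes infinitely many rounds, so $\theta$ passes through the final state, and all late rounds have length at most $|\theta|$. Every late round makes at least $B$ transfers, each a separate transition. Hence $|\theta|\ge B$. ∎

### Proof of Theorem 2

Take $m=k$. For large $k$ the dimension is at most $13k$, even after adding one more counter. Unused counters pad it to any larger value.

**Run length.** Let $k=\lfloor d/13\rfloor$, and let $\mathcal M$ accept immediately. For large $n$ we have $n\le N\le2n$. So $B\ge N^{k^k/2}\ge N^{d^{d/60}}$ when $d$ is large.

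**Space.** By the space hierarchy theorem, some language $A$ is decidable in deterministic space $k^k$ on inputs of length $k$, but not in space $O(k^{k/2})$.

Apply the standard simulation that stores the two halves of a tape as numbers [8]. It turns an input of length $k$ into a counter machine of size $k^{O(1)}$. This machine accepts if and only if the input belongs to $A$, and then does so within $n^{k^k}$ steps, for a suitable constant $n$.

Proposition 5 gives an instance with $d\le13k$ and $N=k^{O(1)}$. An algorithm as in (b) would use nondeterministic space $O(k^{14k/60})$ on it. Savitch's theorem would then put $A$ in deterministic space $O(k^{28k/60})$, a contradiction.

**Time.** ETH provides $\delta>0$ such that 3-SAT with $s$ variables has no $O(2^{\delta s})$-time algorithm. Fix a large $d$, and let $k=\lfloor d/13\rfloor$.

A counter machine of size $s^{O(1)}$ can guess an $s$-bit number by repeated doubling. It can then check each of the $O(s^3)$ clauses by copying the number and extracting bits by repeated halving. For large $s$ this takes at most $4^s$ steps.

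Apply Proposition 5 with $n=2^{\lceil 2s/k^k\rceil}$. Then $B\ge4^s$ and $N\le 2^{2s/k^k}s^{O(1)}$. For large $d$ we have $d^{d/60}\le\delta k^k/3$. An algorithm as in (c) would therefore solve 3-SAT in time $2^{2\delta s/3}s^{O(1)}$, a contradiction. ∎

### Proof of Theorem 1(b) and (c)

We combine $V$ with the inseparable example from [2]. Let $V_2$ have one state, which is final, and one counter. It increments on the letter $a$ and decrements on $\bar a$.

To obtain $V_1$, label all transitions of $V$ by $\varepsilon$. Add a counter $g$, which an initial $\varepsilon$-loop sets to an arbitrary value $g_0$. At the end of each round, just before the final state, insert

```
loop { g -= 1;  read a };  loop { g += 1;  read ā };  read ā
```

After $i$ rounds, the number of letters $a$ minus the number of letters $\bar a$ is at most $g_0-i$. So $L(V_1)$ and $L(V_2)$ are always disjoint.

If $V$ has no accepting run, then $L(V_1)$ is empty and the languages are separable.

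Otherwise, $L(V_1)$ contains $(a^r\bar a^{r+1})^\omega$ for every $r$. A Büchi automaton with at most $r$ states that accepts this word also accepts a word obtained by lengthening every $a$-block. That word lies in $L(V_2)$, so the languages are inseparable.

Both reductions above therefore apply to separability. ∎

## 4. A linear criterion for inseparability

Pad $V_1$ and $V_2$ to dimension $d$, and put $D=2d$. Let $\mathcal P$ be their product, in which the two systems synchronise on letters and take $\varepsilon$-transitions separately. Write the effect of a path $\pi$ as $\Delta(\pi)=(\Delta_1(\pi),\Delta_2(\pi))$.

Call a set of transitions of $\mathcal P$ *accepting* if it contains a transition that reads a letter and touches both $F_1\times Q_2$ and $Q_1\times F_2$.

### Witnesses

Configurations may now have entries $\omega$, which updates leave unchanged. A path is *enabled* at $c$ if it starts in the state of $c$ and keeps the finite counters non-negative. A *cycle* is a path that returns to its first state. There are two kinds of *move* from $c$.

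* A *step* executes an enabled transition.
* An *acceleration* takes an enabled cycle whose effect is non-negative on all finite counters and positive on at least one. It sets the finite counters with positive effect to $\omega$.

A configuration is *derivable* if moves lead to it from the initial configuration. It is *coverable* if, whenever its entries $\omega$ are replaced by natural numbers, the result lies below a reachable configuration. Coverability is downward closed and is preserved by steps.

We use the Karp–Miller theorem [9] in the following form. *Every derivable configuration is coverable, and there is a finite set $\mathcal K$ of derivable configurations such that every coverable configuration lies below a member of $\mathcal K$.*

Here $\mathcal K$ is the set of labels of the Karp–Miller tree. These labels are derivable in our sense. When the construction finds an ancestor $c'\le c$, the transitions in between form a cycle enabled at $c$, with effect $c-c'$ on the finite counters of $c$.

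A *twin* at $c$ is a triple $(\alpha,\beta,M)$, with $M\ge1$ an integer, such that:

* $\alpha$ and $\beta$ are cycles enabled at $c$, with zero effect on the finite counters of $c$;
* the transitions of $\alpha\beta$ form an accepting set;
* $\Delta_1(\alpha^M\beta)\ge0$ and $\Delta_2(\alpha\beta^M)\ge0$.

A *witness* is a sequence of moves from the initial configuration, followed by a twin at the configuration reached.

The next lemma produces twins. Write $\Psi(\pi)$ for the vector of edge multiplicities of a walk $\pi$.

**Lemma 6.** In a finite directed multigraph, let $\sigma_1,\sigma_2$ be nonempty closed walks at the same vertex, with the same edge set and with lengths less than $M$. Then there are closed walks $\alpha,\beta$ at that vertex, with that edge set and with lengths at most $M^2$, such that
$$\Psi(\alpha)=M\Psi(\sigma_1)-\Psi(\sigma_2),\qquad \Psi(\beta)=M\Psi(\sigma_2)-\Psi(\sigma_1).$$
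Consequently, $\Psi(\alpha^M\beta)=(M^2-1)\Psi(\sigma_1)$ and $\Psi(\alpha\beta^M)=(M^2-1)\Psi(\sigma_2)$.

*Proof.* Both prescribed vectors are circulations that are positive exactly on the common edge set, which is connected. Euler's theorem gives the walks. ∎

### The criterion

Let $K$ be the largest finite entry in $\mathcal K$. Define finite automata $\widehat V_1,\widehat V_2,\widehat{\mathcal P}$ by performing steps from the initial configuration and replacing every entry above $K$ by $\omega$. Every run of $V_i$ induces a path of $\widehat V_i$, and $\widehat{\mathcal P}$ is the reachable part of the product of $\widehat V_1$ and $\widehat V_2$.

Every vertex of $\widehat{\mathcal P}$ is coverable. Indeed, if $c\le c'\in\mathcal K$, then $c'$ has $\omega$ wherever $c$ exceeds $K$. So the replacement preserves coverability.

Call an edge set $E$ of $\widehat{\mathcal P}$ *$i$-good* if some closed walk $\sigma$ with edge set exactly $E$ has $\Delta_i(\sigma)\ge0$.

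**Theorem 7.** The following are equivalent.

1. $L(V_1)$ and $L(V_2)$ are inseparable.
2. Some accepting edge set of $\widehat{\mathcal P}$ is both 1-good and 2-good.
3. A witness exists.

Pairs of flows with equal support also appear in the work of Collins, Köcher and Zetzsche on Parikh automata [3]. The languages $S_E$ below, and the use of Farkas' lemma to find them, come from [2].

*Proof.* **2 ⇒ 3.** Rotate the two closed walks so that they start at a common vertex $c$. Along a closed walk of $\widehat{\mathcal P}$ no new $\omega$ appears. Such a walk at $c$ is therefore enabled at $c$ and has zero effect on the finite counters. Lemma 6 gives a twin at $c$. It is also a twin at a member of $\mathcal K$ above $c$, and that member is derivable.

**3 ⇒ 1.** Let $\mathcal A$ be a Büchi automaton without $\varepsilon$-transitions such that $L(V_1)\subseteq L(\mathcal A)$. The *type* of a finite word records between which pairs of states of $\mathcal A$ it labels a path, and between which it labels a path through a final state. Types form a finite monoid. Choose $e\ge1$ such that all $e$-th powers in this monoid are idempotent.

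The labels of $\sigma_1=\alpha^{eM}\beta^e$ and $\sigma_2=\alpha^e\beta^{eM}$ are nonempty and have the same type. Both paths are enabled at a coverable configuration, so some run $\pi$ of $\mathcal P$ can be continued by either of them.

Since $\Delta_i(\sigma_i)\ge0$, the path $\pi\sigma_i^\omega$ projects to an accepting run of $V_i$. So $\mathcal A$ accepts the label of $\pi\sigma_1^\omega$. By equality of types it also accepts the label of $\pi\sigma_2^\omega$, which lies in $L(V_2)$.

**1 ⇒ 2.** Assume that 2 fails. We construct a separator.

Let $E$ be a nonempty, strongly connected edge set that is not 1-good, and let $\gamma_1,\dots,\gamma_r$ be its simple cycles. The system
$$\sum_l a_l\,\Delta_1(\gamma_l)\ge0,\qquad a_1,\dots,a_r\ge1$$
has no rational solution. Otherwise, scaling the solution and applying Euler's theorem would show that $E$ is 1-good. By Farkas' lemma there is $\mu_E\in\mathbb N^d$ with $\mu_E\cdot\Delta_1(\gamma_l)\le0$ for all $l$, and with strict inequality for some $l$.

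Weight edges by $\mu_E\cdot\Delta_1$. All walks inside $E$ have weight at most some $K_E\in\mathbb N$. Every closed walk with edge set exactly $E$ has negative weight, because subtracting a negative simple cycle from it leaves a sum of simple cycles.

Let $S_E$ be the set of infinite edge sequences of $\widehat V_1$ that have a suffix in which all infix weights are at most $K_E$ and the prefix weights are unbounded below. This set is ω-regular. An automaton guesses the suffix and maintains $h\in\{0,\dots,K_E\}$, starting from $0$, by the rule $h:=\max(0,h+\text{weight})$. It accepts if $h+\text{weight}<0$ infinitely often.

No run of $V_1$ induces a member of $S_E$, since $\mu_E\ge0$ and the counters stay non-negative.

Let $R$ be the set of infinite words that label an accepting path of $\widehat V_1$ lying outside all the sets $S_E$. Then $R$ is ω-regular and contains $L(V_1)$.

Suppose some word lies in $R\cap L(V_2)$. Combine its path in $\widehat V_1$ with its accepting run in $V_2$ to get a path of $\widehat{\mathcal P}$. Let $E$ be the set of edges used infinitely often. This set is strongly connected and accepting, and a suffix of the path splits into closed walks with edge set exactly $E$.

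By Dickson's lemma, the counters of $V_2$ at some splitting point are at most those at a later one. So $E$ is 2-good, and hence not 1-good. Each of the closed walks then has negative weight, so the path in $\widehat V_1$ lies in $S_E$. This is a contradiction, and $R$ is a separator. ∎

## 5. The upper bound

We use Papadimitriou's bound [12]. *Consider $p$ linear equations in $q$ unknowns whose coefficients and right-hand sides are integers of absolute value at most $a$. If they have a solution over $\mathbb N$, then they have one with entries at most $q(pa)^{2p+1}$.*

**Lemma 8.** Let a directed multigraph have at most $U$ edges, with effects in $\{-U,\dots,U\}^D$, where $U\ge D$. For every walk there is a walk of length $U^{O(D)}$ with the same endpoints and the same edge set, whose effect has the same sign ($-$, $0$ or $+$) in every coordinate.

*Proof.* Mark the first occurrence of each edge. Remove simple cycles from the unmarked stretches until each stretch is a simple path. The remaining walk $\pi_0$ has the same endpoints and edge set, and has length $O(U^2)$.

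The removed cycles have at most $(2U^2+1)^D$ distinct effects $g_l$. Require that $\Delta(\pi_0)+\sum_l a_lg_l$ have the prescribed signs. With at most $D$ slack variables, this is a solvable system of $D$ equations over $\mathbb N$, with entries $O(U^3)$. So it has a solution with all $a_l\le U^{O(D)}$. For each $l$, insert into $\pi_0$ exactly $a_l$ copies of a removed cycle with effect $g_l$. ∎

The *size* of a witness is its number of steps, plus the lengths of its acceleration cycles, plus $|\alpha|+|\beta|+M$.

**Lemma 9.** If a witness exists, then there is one of size $N^{d^{O(d)}}$.

*Proof.* We use Rackoff's induction [13], extended to accelerations in the spirit of [7].

For a set $J$ of counters, define a *$J$-witness from $c$* like a witness, except that it starts at $c$ and only the counters in $J$ must be non-negative. All conditions on effects remain in force.

The *view* of $c$ consists of its state, its set of $\omega$-counters, and its values on $J$. Being a $J$-witness from $c$ depends only on the view of $c$. It is preserved when finite entries of $c$ increase by finite amounts.

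Put $f(-1)=1$ and $f(j)=(Nf(j-1))^{CD^2}$, where $C$ is a sufficiently large absolute constant. We show by induction on $j=|J|$ that if a $J$-witness from $c$ exists, then one of size at most $f(j)$ exists.

Put $H=Nf(j-1)$. Call a configuration *high* if some finite counter in $J$ has value at least $H$, and *low* otherwise. A witness *visits* the configurations in its sequence of moves, and also those met when executing any one of its cycles from that cycle's base configuration.

Let $G$ be the graph of low views and the steps between them, where each edge carries its full effect in $\mathbb Z^D$. Its numbers of vertices and edges are at most $U=N^2(H+1)^D$.

*Shortening moves.* Consider a sequence of moves that visits only low configurations. It contains at most $D$ accelerations. Cutting between equal views removes only steps, and leaves at most $U$ of them. Each acceleration cycle is a walk in $G$. Lemma 8 replaces it by a short one that accelerates the same counters. The sequence now has size $U^{O(D)}=H^{O(D^2)}$, and its last view is unchanged.

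*Case 1: the $J$-witness visits only low configurations.* This always holds for $j=0$. Shorten the moves as above.

The paths $\alpha^M\beta$ and $\alpha\beta^M$ are closed walks in $G$ with the same edge set. Lemma 8 shortens them to walks $\sigma_1,\sigma_2$ that still have this edge set, have zero effect on all finite counters, and satisfy $\Delta_i(\sigma_i)\ge0$. Lemma 6 turns these into a twin of size $H^{O(D^2)}$.

*Case 2: the $J$-witness visits a high configuration.* Take the first configuration in the sequence of moves that is either high or the base of a cycle visiting a high configuration. If it is not itself high, insert a copy of that cycle there as ordinary steps. The cycle has non-negative effect on the finite counters, so the result is still a $J$-witness.

The witness now splits into a sequence of moves ending at a high configuration $c'$, followed by a $J$-witness from $c'$. All configurations visited by the first part, except $c'$, are low. Shorten the first part, apart from its last step, to size $H^{O(D^2)}$. This does not change the view of $c'$.

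Let $i\in J$ be a finite counter with $c'(i)\ge H$. By induction, there is a $(J\setminus\{i\})$-witness from $c'$ of size at most $f(j-1)$. It lowers counter $i$ by at most $Nf(j-1)=H$ at any visited configuration. So it is a $J$-witness, and we append it to the shortened first part.

In both cases the size is $H^{O(D^2)}$, which is at most $f(j)$. Finally,
$$\log f(D)\le(2CD^2)^{D+1}\log N=d^{O(d)}\log N.\qquad\blacksquare$$

### Proof of Theorem 1(a)

By Theorem 7 and Lemma 9, the languages are inseparable exactly when there is a witness of size at most $f(D)$. Guess this witness one transition at a time. It suffices to store:

* the current configuration and the base of the current cycle;
* the effects of at most two cycles;
* three flags for acceptance;
* the number $M$ and a size counter.

This takes $O(D\log(Nf(D)))=d^{O(d)}\log N$ bits. By the Immerman–Szelepcsényi theorem, the same bound holds for separability. Searching the algorithm's configuration graph takes deterministic time $N^{d^{O(d)}}$.

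For fixed $d$, the space is $O(\log N)$. This is logarithmic in the input length with unary updates, and linear with binary updates. NL-hardness holds already for Büchi automata: their emptiness problem is NL-hard, and a language is separable from $\Sigma^\omega$ exactly when it is empty. ∎
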